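# Critical surfaces and universality classes of the dynamical phase transition for weakly bound Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brownian particles in $d$ dimensions, bound by a potential that grows as $|x|^\alpha g(x/|x|)$, with $0<\alpha<2$ and an arbitrary smooth positive angular profile $g$. For even potentials on the line with $\alpha<1$, Defaveri, Barkai and Kessler found by asymptotic methods that the rate function of the density has a second-order dynamical phase transition. We prove a formula for the rate function in the general case. The transition occurs on the surface where the noiseless descent time to the origin equals the observation time. At regular points of this surface we obtain its order, $\max\{2,\alpha/(2-\alpha)\}$, and its exact amplitude, with a logarithmic correction at $\alpha=4/3$. At finite times the transition is rounded into a front, which is Gaussian for $\alpha\le4/3$ and has bounded width for $\alpha>4/3$. Sharp ridges of a planar potential give a different family of universality classes. There the critical curve has a cusp, and the front is non-Gaussian with a continuously varying exponent. For $\alpha<1$, the odd part of the density also undergoes a transition at the cusp, which it does not do on the line.

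## I. Introduction

A cloud of Brownian particles released in a binding potential $v(x)$ tends to the Boltzmann-Gibbs state $P_{\rm eq}(x)=e^{-v(x)}/Z$. In units where the thermal energy and the diffusion coefficient equal one, its density obeys the Fokker-Planck equation

$$
\partial_tP=\Delta P+\nabla\cdot(P\nabla v),\qquad P(x,0)=\delta(x-x_0),\qquad x\in\mathbb R^d. \tag{1}
$$

The trajectories satisfy $dX=-\nabla v\,dt+\sqrt2\,dW$, with generator $\mathcal L=\Delta-\nabla v\cdot\nabla$. Write $r=|x|$ and $\hat x=x/r$. We consider smooth potentials such that, for $r\ge1$,

$$
|\nabla(v-U)|+|\nabla^2(v-U)|\le Cr^{\alpha-2},\qquad U(x)=r^\alpha g(\hat x),\qquad 0<\alpha<2. \tag{2}
$$

Here $g$ is smooth and positive on the unit sphere. The family $v=\beta(1+r^2)^{\alpha/2}$ has $g=\beta$.

Since $\alpha<2$, the equilibrium tail is broader than a Gaussian, and it cannot be filled in a finite time. The boundary of the filled region appears as a singularity of the rate function [1–3]

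$$
\mathcal I(z)=-\lim_{t\to\infty}\frac{\ln P(zt^\gamma,t)}{t^\nu},\qquad \gamma=\frac1{2-\alpha},\qquad \nu=\frac{\alpha}{2-\alpha}. \tag{3}
$$

Defaveri, Barkai and Kessler [1,2] computed $\mathcal I$ for even potentials on the line with $\alpha<1$, using a scaling ansatz, WKB eigenfunctions and path integrals. They found a second-order transition in the full density and none in its odd part. They noted that a transition also occurs for $1<\alpha<2$, and Ref. [2] reports a higher-dimensional example. Ref. [1] expects the picture to persist in general dimension and leaves the role of parity there open.

Related rigorous work bounds the convergence rate [4,5] or the associated Schrödinger heat kernel [6]. These bounds do not match in the constants of the exponent, so they do not resolve the transition.

Two other lines of work are close to ours. Majumdar and Meerson [7] used the optimal fluctuation method to study first-passage functionals $\int x^k dt$ of a drifted Brownian motion. They found a second-order transition for $-1/2<k<0$, and a continuously varying order for $-1<k<-1/2$. A time change maps their problem, to leading order, onto descent in a one-dimensional potential with $\alpha=2/(2+k)$. On the line, the change of order at $\alpha=4/3$ is therefore implicit in their work. Our contribution on this point is its connection with $P(x,t)$, its proof, and its extension to anisotropic potentials. Separately, Gaussian exit times and powers of Gaussian variables are known in weak-noise exit problems [8,9]. The ridge mechanism below is akin to the passage near a saddle in Ref. [9].

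In Sec. II we reduce the density to a first-passage problem. Section III gives the rate function, and Sec. IV evaluates it along special rays. Section V determines the order of the transition, and Sec. VI its rounding at finite times. Sections VII and VIII treat ridges and parity. Table I summarizes the results.

| Position on the critical surface | Singularity | Front width in $t$ | Front shape |
|---|---|---|---|
| regular, $\alpha<4/3$ | $\mathcal I-U\propto\delta^2$ | $t^{1-\nu/2}$ | Gaussian |
| regular, $\alpha=4/3$ | $\mathcal I-U\propto\delta^2/\ln(1/\delta)$ | $\sqrt{\ln t}$ | Gaussian |
| regular, $\alpha>4/3$ | $\mathcal I-U\propto\delta^\nu$ | bounded | not determined |
| sharp ridge, $d=2$ | $\mathcal I_{\rm odd}-U\asymp\lvert\delta\rvert^{2/\kappa}$ for $\delta<0$, $\alpha<1$ | $t^{1-\kappa\nu/2}$ | power of a Gaussian |

*Table I. The variable $\delta$ measures the distance from the critical surface and is positive outside it. The ridge exponent $\kappa$ is defined in Eq. (27).*

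Throughout, $a=\alpha(2-\alpha)$, and $c,C$ are positive constants that may change from line to line. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it is bounded above and below.

## II. Reduction to a descent problem

### A. Noiseless descent

Let $\varphi_sz$ solve $\dot\varphi=-\nabla U(\varphi)$ from $z\neq0$, and let $\nabla_S$ be the gradient on the sphere. With $d\ell=r^{\alpha-2}ds$, the radius and the direction $\theta$ obey

$$
\frac{d\ln r}{d\ell}=-\alpha g(\theta),\qquad \frac{d\theta}{d\ell}=-\nabla_Sg(\theta). \tag{4}
$$

The origin is therefore reached at the finite time

$$
T(z)=|z|^{2-\alpha}\,\Theta(\hat z),\qquad \Theta(\theta_0)=\int_0^\infty \exp\Big[-a\int_0^\ell g(\theta_{\ell'})\,d\ell'\Big]d\ell. \tag{5}
$$

The function $\Theta$ is positive and continuous, and $T(\varphi_sz)=T(z)-s$.

### B. Descent with noise

Let $\tau_R$ be the first time that $|X|\le R$. For any real $q$, all large enough $R$, and $|x|\ge R$,

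$$
\mathbb E_x\int_0^{\tau_R}|X|^q\,dt\le C_q\int_R^{|x|}r^{q+1-\alpha}\,dr. \tag{6}
$$

To see this, call the last integral $f(x)$. Eq. (2) gives $\mathcal Lf=-\alpha g\,r^q[1+O(r^{-\alpha}+r^{-1})]$, and Itô's formula with $f\ge0$ gives Eq. (6). We fix $R_0>|x_0|$ large enough for the finitely many $q$ used below, and write $\tau=\tau_{R_0}$.

In any region $|Y|\ge\rho>0$, the rescaled process $Y_s=X_{ts}/t^\gamma$ satisfies

$$
dY=\big[-\nabla U(Y)+O(t^{-\gamma})\big]ds+\sqrt{2t^{-\nu}}\,dW. \tag{7}
$$

The field $\nabla U$ is Lipschitz away from the origin. By Gronwall's inequality, $Y$ follows the noiseless path down to radius $\rho$ with probability tending to one. By Eq. (6) with $q=0$, the remaining scaled time has mean at most $C\rho^{2-\alpha}$. Choosing $t=T(x)$ and letting $\rho\to0$, we obtain, uniformly in the direction of $x$,

$$
\tau/T(x)\to1\quad\text{in probability as }|x|\to\infty. \tag{8}
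$$

### C. Detailed balance

Let $p_t(x,y)$ be the transition density with respect to $P_{\rm eq}$. Detailed balance makes it symmetric, so

$$
h(x,t)\equiv P(x,t)/P_{\rm eq}(x)=p_t(x,x_0).
$$

A particle starting at $|x|>R_0$ must cross the sphere of radius $R_0$ before it reaches $x_0$. The strong Markov property gives

$$
h(x,t)=\mathbb E_x[h(X_\tau,t-\tau);\ \tau<t].
$$

On that sphere, $h(y,s)$ tends to one uniformly as $s\to\infty$. Indeed, with norms in $L^2(P_{\rm eq})$,

$$
|h(y,s+2)-1|\le\|p_1(y,\cdot)\|\,\|e^{s\mathcal L}p_1(x_0,\cdot)-1\|.
$$

The first factor is $p_2(y,y)^{1/2}$, which is bounded on the sphere. The second tends to zero by the spectral theorem. By parabolic regularity, $h$ is also bounded on the sphere at finite times, because $x_0$ does not lie on it.

Hence, for every $\eta>0$ there is a $t_0$ such that

$$
(1-\eta)\Pr\nolimits_x(\tau<t-t_0)\le h(x,t)\le(1+\eta)\Pr\nolimits_x(\tau<t-t_0)+C\Pr\nolimits_x(t-t_0\le\tau<t), \tag{9}
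$$

with $C$ independent of $\eta$. The density of particles moving outward is thus controlled by the arrival time of a particle moving inward.

## III. The rate function and the critical surface

For an absolutely continuous path $y$ on $[0,S]$, define the control $u=\dot y+\nabla U(y)$ and the action

$$
A[y]=\frac14\int_0^S|u|^2ds=\frac14\int_0^S\big(|\dot y|^2+|\nabla U|^2\big)ds+\frac{U(y_S)-U(y_0)}2. \tag{10}
$$

Let $J(z)$ be the infimum of $A$ over paths from $z$ that first reach the origin at a time $S\le1$.

**Result 1.** *For every $z\ne0$, the limit in Eq. (3) exists and*

$$
\mathcal I(z)=U(z)+J(z). \tag{11}
$$

*Moreover, $J(z)=0$ if and only if $T(z)\le1$. If $T(z)<1$, then $h(zt^\gamma,t)\to1$.*

The critical surface is therefore $T(z)=1$. For $g=\beta$, it reduces to $|z|=(a\beta)^\gamma$, the critical point of Ref. [1].

*Proof.* We use the Freidlin-Wentzell theorem [10]. For $dY=B(Y)ds+\sqrt{2\epsilon}\,dW$ with Lipschitz $B$, the paths obey a large deviation principle with speed $1/\epsilon$ and action $\frac14\int|\dot y-B(y)|^2ds$. It applies to Eq. (7) after the drift is modified inside radius $\rho/2$. The uniformly small drift error displaces paths by $o(1)$ and does not affect it.

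Let $J_\rho$ be the infimum of $A$ over paths reaching radius $\rho$ within unit time. Eq. (9) gives $h\le C\Pr(\tau<t)$, so

$$
\limsup t^{-\nu}\ln h\le-J_\rho(z).
$$

Extend such a path by noiseless descent, and speed it up by a factor $1+C\rho^{2-\alpha}$ to restore a duration of at most one. The second form of Eq. (10) gives

$$
J+U/2\le(1+C\rho^{2-\alpha})(J_\rho+U/2).
$$

Since $J_\rho\le J$, we conclude that $J_\rho\to J$.

For the opposite bound, take a nearly optimal path and speed it up slightly, so that $S<1$. The particle reaches radius $\rho t^\gamma$ by time $St$ with probability at least $e^{-t^\nu(A+o(1))}$. For small $\rho$, Eq. (6) shows that it then reaches radius $R_0$ within a further time $(1-S)t/2$ with probability at least $1/2$. Eq. (9) gives $\liminf t^{-\nu}\ln h\ge-J$. Since $t^{-\nu}v(zt^\gamma)\to U(z)$, Eq. (11) follows.

If $T(z)\le1$, the noiseless path is admissible and has zero action. If $T(z)>1$, it stays away from the origin on $[0,1]$. By Gronwall's inequality, so does every path of small enough action, and hence $J>0$. The last assertion follows from Eqs. (8) and (9). ∎

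## IV. Solvable directions

For $\beta>0$, put $F(r)=\alpha\beta r^{\alpha-1}$ and define

$$
j_\beta(r,S)=\sup_{E\ge0}\Big\{\frac12\int_0^r\big(\sqrt{F^2+4E}-F\big)dr'-ES\Big\}. \tag{12}
$$

**Result 2.** *Every path from $z$ to the origin of duration at most $S$ has $A\ge j_{g(\hat z)}(|z|,S)$. If $\nabla_Sg(\hat z)=0$, a radial path attains this bound, and $J(z)=j_{g(\hat z)}(|z|,1)$.*

For $d=1$, this proves the even rate function of Ref. [1]. In higher dimensions, the same function is exact along every valley, ridge and saddle ray, however strong the anisotropy.

*Proof.* Take $\beta=g(\hat z)$ and set

$$
D(r)=\int_0^r\big(\sqrt{F^2+4E}-F\big)dr',\qquad \Xi(y)=D(|y|)+\min\{U(y),\beta|y|^\alpha\}.
$$

Where $g\ge\beta$, the active branch has $|\nabla\Xi|^2=F^2+4E\le|\nabla U|^2+4E$. Where $g\le\beta$, it has

$$
|\nabla\Xi|^2\le|\nabla U|^2+2FD'+D'^2=|\nabla U|^2+4E.
$$

Along any path, therefore, $-d\Xi/ds\le\frac12(|\dot y|^2+|\nabla U|^2)+2E$ almost everywhere. Integrating and using Eq. (10) gives $A\ge D(|z|)/2-ES$.

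If $\nabla_Sg(\hat z)=0$, equality holds for $\dot r=-\sqrt{F^2+4E}$. We choose $E$ to make the duration $S$, or take $E=0$ if $S\ge T(z)$. ∎

In terms of the time to be gained, $\delta=r^{2-\alpha}/(a\beta)-S$, Eq. (12) reads

$$
j_\beta=\sup_{E\ge0}\{E\delta-\Lambda_r(E)\},\qquad \Lambda_r(E)=\int_0^r\frac{(\sqrt{F^2+4E}-F)^2}{4F}\,dr'. \tag{13}
$$

For $\alpha<4/3$, dominated convergence gives $\Lambda_r\sim E^2\int_0^rF^{-3}dr'$ as $E\to0$.

For $\alpha>4/3$, this integral diverges at the origin, but $\Lambda_\infty$ is finite. Put $m=1/(\alpha-1)$ and substitute $F=2\sqrt E\sinh\vartheta$. An integration by parts leaves Euler's Beta function $\mathrm B$:

$$
\Lambda_\infty(E)=\gamma(\alpha\beta)^{-m}\,\mathrm B\big(\tfrac{3-m}2,m\big)\,E^{\nu/(\nu-1)}.
$$

Taking the Legendre transform and using $\Lambda_r\le\Lambda_\infty$, we find for $\delta>0$

$$
j_\beta\ge K(\beta)\,\delta^\nu,\qquad K(\beta)=\frac{(\alpha\beta)^{2\gamma}}{\nu}\Big[\frac{\gamma\nu}{\nu-1}\,\mathrm B\big(\tfrac{3-m}2,m\big)\Big]^{1-\nu}. \tag{14}
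$$

The bound becomes an asymptotic equality as $r^{2-\alpha}/\delta\to\infty$. Indeed, we may scale $\delta$ to one. The convex functions $\Lambda_r$ then increase to $\Lambda_\infty$, and the maximizers in Eq. (13) remain bounded.

As an example, for $\alpha=3/2$ the optimal path is a parabola in time. With $S=1$ and $\delta>0$, direct integration gives

$$
J=(\alpha\beta)^4\Big(\frac{\delta^3}{48}+\frac{\delta^4}{64}\Big).
$$

This is a third-order transition, with the amplitude in Eq. (14).

## V. The order of the transition

Call a direction *regular* if the angular flow in Eq. (4) carries it to a nondegenerate local minimum $\theta_*$ of $g$. If $d=1$ or $g$ is constant, every direction counts as regular, with $\theta_*$ the direction itself. When all critical points of $g$ are nondegenerate, the regular directions form an open set of full measure.

Write $g_*=g(\theta_*)$ and $b=\alpha g_*$. For small $\eta$, let $O_\eta$ be the component of $\{g<g_*+\eta\}$ containing $\theta_*$.

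On compact sets of regular directions, the first two derivatives of the angular flow are bounded for all $\ell\ge0$. We can thus differentiate Eq. (5) twice, and obtain

$$
\nabla T\cdot\nabla U=1,\qquad|\nabla T|\le Cr^{1-\alpha},\qquad|\nabla^2T|\le Cr^{-\alpha}. \tag{15}
$$

Also, $\Theta(\theta_*)=1/(ag_*)$ and $\nabla_S\Theta(\theta_*)=0$. Hence $r^{2\alpha-2}|\nabla T|^2\to b^{-2}$ uniformly on $O_\eta$ as $\eta\to0$. For $\alpha<4/3$ we define

$$
\sigma^2(z)=2\int_0^{T(z)}|\nabla T(\varphi_sz)|^2ds, \tag{16}
$$

which is finite and homogeneous of degree $4-3\alpha$.

**Result 3.** *Let $z_c$ have a regular direction and $T(z_c)=1$. As $z\to z_c$ with $\delta=T(z)-1>0$,*

$$
J(z)\sim\begin{cases}\delta^2/[2\sigma^2(z_c)],&\alpha<4/3,\\[2pt] b^3\delta^2/[6\ln(1/\delta)],&\alpha=4/3,\\[2pt] K(g_*)\,\delta^\nu,&\alpha>4/3.\end{cases} \tag{17}
$$

### A. Paths of small action

Completing squares in $\dot y=-\nabla U+u$ gives

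$$
\frac{d}{ds}U(y)\le\frac{|u|^2}4,\qquad\frac d{ds}g(\hat y)\le\frac{|u|^2}{4|y|^\alpha}. \tag{18}
$$

Let $z\to z_c$ and $\rho\to0$. Consider admissible paths with $A/\rho^\alpha\le\epsilon$, where $\epsilon$ is small. Let $s_\rho$ be the first time at radius $\rho$, and put $Q=\int_0^{s_\rho}|\nabla T(y)|^2ds$. We show three facts.

- (a) Up to $s_\rho$, the direction stays in a compact set of regular directions. At that time, $g_*\le g(\hat y)\le g_*+\epsilon+o(1)$.
- (b) If $\alpha>4/3$, then $Q\le C\rho^{4-3\alpha}$.
- (c) If $\alpha\le4/3$ and $A/\rho^\alpha\to0$, then $Q\sim Q_*$. Here $Q_*=\sigma^2(z_c)/2$ for $\alpha<4/3$, and $Q_*=b^{-3}\ln(1/\rho)$ for $\alpha=4/3$.

Fix a small $\rho_1$. Since $A\to0$, the path converges uniformly to $\varphi_sz_c$ until the latter reaches radius $\rho_1$. Its direction is then as close to $\theta_*$ as we wish. From then until $s_\rho$, Eq. (18) keeps $|y|\le C\rho_1$ and allows $g$ to rise by at most $A/\rho^\alpha$. This proves (a).

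On this second interval, put $Q'=\int|y|^{2-2\alpha}ds$. Multiply the radial equation by $|y|^{3-3\alpha}$, integrate, and apply the Cauchy-Schwarz inequality:

$$
\Big|\int\alpha g\,|y|^{2-2\alpha}ds-\int_\rho^{\rho_1+o(1)}r^{3-3\alpha}dr\Big|\le2\Big[Q'\,\frac A{\rho^\alpha}\,\sup|y|^{4-3\alpha}\Big]^{1/2}.
$$

For $\alpha>4/3$, this gives $Q'\le C\rho^{4-3\alpha}$ and hence (b). For $\alpha<4/3$, it gives $Q'\le C\rho_1^{4-3\alpha}+o(1)$. For $\alpha=4/3$, it gives $Q'=[1+O(\eta)]\,b^{-1}\ln(1/\rho)$ when the direction stays in $O_\eta$. Letting $\rho_1$ and $\eta$ tend to zero proves (c).

Finally, $dT/ds=-1+\nabla T\cdot u$ by Eq. (15). The time gained before $s_\rho$ is therefore

$$
T(z)-s_\rho-T(y_{s_\rho})=-\int_0^{s_\rho}\nabla T\cdot u\,ds\le2\sqrt{AQ}. \tag{19}
$$

### B. The range $\alpha\le4/3$

Put $L=\ln(1/\delta)$, and choose $\rho^{2-\alpha}=\delta L^{-1/4}$.

For an upper bound, apply the control $u=-(1+\epsilon)(\delta/Q_*)\nabla T$ until radius $\rho$, and then descend freely. The control is small compared with the force:

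$$
|u|/|\nabla U|\le C(\delta/Q_*)\max\{1,\rho^{2-2\alpha}\}\to0.
$$

Thus Eq. (4) is perturbed by $o(1)$ uniformly, the direction is trapped near $\theta_*$, and $Q\sim Q_*$. The time gained, $(1+\epsilon)\delta Q/Q_*$, eventually exceeds $\delta$. The action is $(1+\epsilon)^2\delta^2Q/(4Q_*^2)$. As $\epsilon$ is arbitrary,

$$
J\le[1+o(1)]\,\delta^2/(4Q_*).
$$

This bound implies $A/\rho^\alpha\to0$ for nearly optimal paths, so (c) applies to them. Since $s_\rho\le1$ and $T(y_{s_\rho})=o(\delta)$, Eq. (19) gives $A\ge[1-o(1)]\delta^2/(4Q_*)$. At $\alpha=4/3$ we have $\ln(1/\rho)\sim3L/2$. This proves the first two lines of Eq. (17).

### C. The range $\alpha>4/3$

Now choose $\rho=M\delta^\gamma$, with $M$ large and fixed.

For an upper bound, descend freely to radius $\rho$. Rescale lengths by $\delta^\gamma$, times by $\delta$, and actions by $\delta^\nu$. Along a subsequence, the point reached tends to a point $M\theta_*$ on the valley ray.

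Take the optimal radial path from $M\theta_*$ that gains time $1+\epsilon$, and deform its initial segment to start at the point reached. This changes its action by $o(1)$. Letting $M\to\infty$ and $\epsilon\to0$, Sec. IV gives $\limsup J/\delta^\nu\le K(g_*)$.

A nearly optimal path therefore has $A/\rho^\alpha\le CM^{-\alpha}$. By (b) and Eq. (19), it gains at most $C\delta M^{2-3\alpha/2}$ before $s_\rho$. Put $\beta=g(\hat y_{s_\rho})$. By (a),

$$
0\le\beta-g_*\le CM^{-\alpha}+o(1).
$$

We also have $T(y_{s_\rho})\le\rho^{2-\alpha}/(ag_*)$, because $g\ge g_*$ along the noiseless path. The remaining duration $S'\le1-s_\rho$ thus satisfies

$$
\frac{\rho^{2-\alpha}}{a\beta}-S'\ge\delta\big[1-CM^{2-3\alpha/2}-CM^{2-2\alpha}-o(1)\big]. \tag{20}
$$

Apply Result 2 and Eq. (14) to the remaining path, and use $K(\beta)\ge K(g_*)$. Letting $\delta\to0$ and then $M\to\infty$ gives $\liminf J/\delta^\nu\ge K(g_*)$. This completes the proof of Result 3. ∎

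Below $\alpha=4/3$, the cheapest way to gain time is to push along the whole trajectory. Above it, the push is concentrated near the origin. This is why the amplitude then depends only on the valley through which the particle arrives.

## VI. The front at finite times

The rate function does not describe how $h$ passes from zero to one. Let $\Phi$ be the standard normal distribution function. At $\alpha=4/3$, replace Eq. (16) by $\sigma^2(x)=2b^{-3}\ln|x|$.

**Result 4.** *Let $|x|\to\infty$, with $\hat x$ tending to a regular direction. If $\alpha\le4/3$, then*

$$
\sup_{t>0}\Big|\frac{P(x,t)}{P_{\rm eq}(x)}-\Phi\Big(\frac{t-T(x)}{\sigma(x)}\Big)\Big|\to0. \tag{21}
$$

*If $\alpha>4/3$, then for every $\epsilon>0$ there is an $M$ with the following property. For all large $|x|$, we have $h<\epsilon$ when $t<T(x)-M$, and $|h-1|<\epsilon$ when $t>T(x)+M$.*

*Proof.* Fix small $\eta$ and $\rho_1$. Call the motion down to radius $\rho_1|x|$ the first stage. By Eq. (7), it follows the noiseless path with probability tending to one. For small enough $\rho_1$, it ends with direction in $O_{\eta/2}$.

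Regard $g(\hat x)$ as a function on $\mathbb R^d$. It satisfies $\nabla g\cdot\nabla U=r^\alpha|\nabla g|^2$. Eq. (2) and completion of a square give

$$
\mathcal Lg\le Cr^{-2},\qquad|\nabla g|^2\le Cr^{-2}.
$$

By Eq. (6), $\mathbb E\int_0^{\tau_R}|X|^{-2}dt\le CR^{-\alpha}$. The inequalities of Markov and Doob then bound the probability of leaving $O_\eta$ between the first stage and $\tau_R$ by $C_\eta R^{-\alpha}$.

Let $\tau'$ be $\tau_R$, unless the particle earlier leaves a thin tube around the noiseless path in the first stage, or leaves $O_\eta$ afterwards. In those cases let $\tau'$ be the exit time. Then

$$
\Pr(\tau'\ne\tau_R)\le C_\eta R^{-\alpha}+o(1). \tag{22}
$$

Itô's formula and Eq. (15) give

$$
\tau'=T(x)-T(X_{\tau'})+\mathcal M+\mathcal R,\qquad \mathcal M=\sqrt2\int_0^{\tau'}\nabla T\cdot dW. \tag{23}
$$

The remainder obeys $|\mathcal R|\le C\int_0^{\tau'}(|X|^{-\alpha}+|X|^{-1})dt$. Writing $\langle\mathcal M\rangle$ for the quadratic variation, Eq. (6) yields

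$$
\mathbb E|\mathcal R|\le C\int_R^{|x|}(r^{1-2\alpha}+r^{-\alpha})dr,\qquad \mathbb E\langle\mathcal M\rangle\le C\int_R^{|x|}r^{3-3\alpha}dr. \tag{24}
$$

Both $T(X_{\tau_R})$ and $\mathbb E(\tau-\tau_R)$ are at most $CR^{2-\alpha}$.

For $\alpha>4/3$, both integrals in Eq. (24) are bounded. Hence $\tau-T(x)$ is bounded in probability, and Eq. (9) proves the claim.

For $\alpha\le4/3$, we have $\sigma\to\infty$ and $\mathbb E|\mathcal R|=o(\sigma)$. It remains to evaluate $\langle\mathcal M\rangle$.

If $\alpha<4/3$, the first stage supplies the integral in Eq. (16), truncated at radius $\rho_1|x|$. The rest has mean at most $C(\rho_1|x|)^{4-3\alpha}$.

If $\alpha=4/3$, apply Itô's formula to $\ln|X|$. By Eq. (6), its martingale and error terms are bounded in mean. Therefore

$$
\int_0^{\tau_R}\alpha g\,|X|^{-2/3}dt-\ln|x|\quad\text{is bounded in probability}. \tag{25}
$$

On $O_\eta$, the quantities $\alpha g$ and $r^{2/3}|\nabla T|^2$ are arbitrarily close to $b$ and $b^{-2}$.

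In both cases, $\langle\mathcal M\rangle/\sigma^2$ is arbitrarily close to one with arbitrarily high probability. This requires choosing $\eta$ and $\rho_1$ small, then $R$ large, and then $|x|$ large. A continuous martingale is a Brownian motion evaluated at its quadratic variation [11]. It follows that

$$
\frac{\tau-T(x)}{\sigma(x)}\Rightarrow\xi, \tag{26}
$$

where $\xi$ is standard normal. The limit law is continuous and $\sigma\to\infty$, so the last term of Eq. (9) vanishes uniformly in $t$. Eq. (21) follows. ∎

## VII. Sharp ridges

We now take $d=2$, with polar angle $\theta$. Let $g$ have a local maximum at $\theta=0$, with $g(0)=g_*$ and $g''(0)=-\mu<0$. Define

$$
\kappa=\frac{ag_*}{\mu},\qquad p=\frac{\mu}{\alpha g_*}=\frac{2-\alpha}{\kappa}. \tag{27}
$$

We call the ridge *sharp* if $\kappa<\min\{1,2/\nu\}$. The second condition is equivalent to $2p>\alpha$, and it is automatic for $\kappa<1$ when $\alpha\le4/3$.

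Weak anisotropy is enough. The profile $g=\beta(1+\lambda\cos4\theta)$ has $\kappa=a(1+\lambda)/(16\lambda)$. For $\alpha=1/2$, its ridges are sharp when $3/61<\lambda<1$.

### A. The cusp

Work in a narrow wedge $|\theta|\le\theta_0$. Define

$$
N=r^pn(\theta),\qquad n(\theta)=\theta\exp\Big[-\int_0^\theta\Big(\frac{p\alpha g}{g'}+\frac1{\theta'}\Big)d\theta'\Big].
$$

The poles in the integrand cancel, so $n$ is smooth and $n'(0)=1$. Since $p\alpha gn+g'n'=0$, we have $\nabla N\cdot\nabla U=0$. The function $N$ labels the noiseless trajectories.

Next define

$$
T_0=r^{2-\alpha}\Big[\frac1{ag_*}+\phi(\theta)\Big],\qquad\phi=|n|^\kappa\int_0^\theta|n|^{-\kappa}\,\frac{1-g/g_*}{g'}\,d\theta'.
$$

With $n$ as the coordinate, $\phi=n\int_0^1s^{-\kappa}f(ns)ds$ for a smooth $f$. Thus $\phi$ is smooth, because $\kappa<1$. It satisfies $\phi\le0$ and $g'\phi'+ag\phi=1-g/g_*$, which gives $\nabla T_0\cdot\nabla U=1$. We take $\theta_0$ small enough that $T_0>0$.

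The difference $T-T_0$ is constant along trajectories and homogeneous of degree $2-\alpha$. Therefore

$$
T=T_0+C_\pm|N|^\kappa\qquad\text{for }\pm\theta\ge0. \tag{28}
$$

The constants $C_\pm$ are positive. Indeed, off the ridge $g<g_*$ along the whole descent, so $\Theta>1/(ag_*)$, whereas $\phi\le0$. They are determined by Eq. (5) through

$$
C_\pm=\lim_{\theta\to0^\pm}\frac{\Theta(\theta)-\Theta(0)}{|\theta|^\kappa}.
$$

The critical curve $T=1$ thus has an outward cusp with exponent $\kappa$.

### B. The front at the cusp

**Result 5.** *Let $x$ lie on a sharp ridge, and put $w^2=2|x|^{2p-\alpha}/(2\mu-\alpha^2g_*)$. As $|x|\to\infty$,*

$$
\sup_{t>0}\Big|\frac{P(x,t)}{P_{\rm eq}(x)}-\Psi\Big(\frac{t-T(x)}{w^\kappa}\Big)\Big|\to0, \tag{29}
$$

*where $\Psi(\zeta)=0$ for $\zeta\le0$, and*

$$
\Psi(\zeta)=\Phi\big((\zeta/C_+)^{1/\kappa}\big)+\Phi\big((\zeta/C_-)^{1/\kappa}\big)-1\qquad\text{for }\zeta>0. \tag{30}
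$$

The width $w^\kappa\propto t^{1-\kappa\nu/2}$ is much larger than in regular directions. The front is also one-sided. At $t=T(x)$, the ratio $P/P_{\rm eq}$ tends to zero, whereas Eq. (21) gives one half.

*Proof.* Let $\tau'$ be the first time at which the particle reaches a side of the wedge or radius $R_0$. Since $N(x)=0$, Itô's formula gives

$$
N(X_{\tau'})=\sqrt2\int_0^{\tau'}\nabla N\cdot dW+\mathcal R_N.
$$

By Eqs. (2) and (6),

$$
\mathbb E|\mathcal R_N|\le C\int_{R_0}^{|x|}(r^{p-1-\alpha}+r^{p-2})dr=o(w).
$$

Down to radius $\rho_1|x|$, the rescaled path converges to the ridge, where $|\nabla N|^2=r^{2p-2}$. This stage contributes the quadratic variation

$$
[1+o(1)]\;2\int_{\rho_1|x|}^{|x|}\frac{r^{2p-2}\,dr}{\alpha g_*r^{\alpha-1}}=[1+o(1)]\,(1-\rho_1^{2p-\alpha})\,w^2.
$$

By Eq. (6), the rest has mean at most $C\rho_1^{2p-\alpha}w^2$. As in Sec. VI, we obtain $N(X_{\tau'})/w\Rightarrow\xi$.

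On the inner boundary $N$ is bounded, while $w\to\infty$. The particle therefore exits through a side with probability tending to one. There,

$$
|X_{\tau'}|^{2-\alpha}=|N(X_{\tau'})/n(\pm\theta_0)|^\kappa,
$$

which is of order $w^\kappa$ in probability.

The function $T_0$ obeys Eq. (15) in the wedge, so Eqs. (23) and (24) hold with $T_0$ in place of $T$. Their error terms are $o(w^\kappa)$, because $w^\kappa\asymp|x|^{2-\alpha-\kappa\alpha/2}$ with a positive exponent and $\kappa<1$. Thus, in probability,

$$
\tau'=T(x)-T_0(X_{\tau'})+o(w^\kappa).
$$

The strong Markov property and Eq. (8) give $\tau-\tau'=T(X_{\tau'})+o(w^\kappa)$. Adding the two relations and using Eq. (28),

$$
\frac{\tau-T(x)}{w^\kappa}\Rightarrow C_{\operatorname{sign}\xi}\,|\xi|^\kappa.
$$

This variable has the continuous distribution function $\Psi$. Eq. (9) completes the proof. ∎

## VIII. The role of parity

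In this section $\alpha<1$, and $v$ is invariant under the reflection $x\mapsto\bar x$ of the first coordinate. Let $x_0$ and $z$ lie in the half-space $\mathbb H=\{x_1>0\}$. Put $P_{\rm odd}(x,t)=[P(x,t)-P(\bar x,t)]/2$, and define

$$
\mathcal A(z)=\inf_{y_0=z,\ y_1=0}\ \frac14\int_0^1\big(|\dot y|^2+|\nabla U(y)|^2\big)ds, \tag{31}
$$

with the convention $|\nabla U(0)|=\infty$. Unlike the paths defining $J$, these paths must last exactly unit time and cannot wait at the origin.

**Result 6.** *In any dimension,*

$$
\mathcal I_{\rm odd}(z)\equiv-\lim_{t\to\infty}\frac{\ln P_{\rm odd}(zt^\gamma,t)}{t^\nu}=\frac{U(z)}2+\mathcal A(z). \tag{32}
$$

For constant $g$, projecting onto the radius cannot increase the integral in Eq. (31). One then recovers, in every dimension, the variational problem for the odd part studied in Ref. [1].

To prove Result 6, note that reflection and the usual similarity transformation give

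$$
2P_{\rm odd}(x,t)=e^{-[v(x)-v(x_0)]/2}\,G_t(x_0,x).
$$

Here $G_t$ is the Dirichlet heat kernel on $\mathbb H$ of $-\Delta+u_S$, with $u_S=|\nabla v|^2/4-\Delta v/2$. By Eq. (2), $u_S$ is bounded, and $u_S\sim|\nabla U|^2/4\asymp r^{2\alpha-2}$ at infinity. We must show that $-t^{-\nu}\ln G_t(x_0,zt^\gamma)\to\mathcal A(z)$.

### A. Upper bound on the kernel

For $f$ vanishing on $\partial\mathbb H$, the quadratic form is

$$
\mathcal E(f)=\int\big(|\nabla f|^2+u_Sf^2\big)=\int|\nabla(fe^{v/2})|^2e^{-v}.
$$

The Poincaré inequality on a half-ball gives $\mathcal E(f)\ge c_R\int_{r<R}f^2$. We also have $\mathcal E(f)\ge\int u_Sf^2$. A convex combination, with small weight on the second bound, gives

$$
\mathcal E(f)\ge c\int(1+r)^{2\alpha-2}f^2.
$$

Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/R$, such that $\chi_1=1$ for $r\le R$ and $\chi_1=0$ for $r\ge2R$. The localization identity $\mathcal E(f)=\sum_i[\mathcal E(\chi_if)-\int|\nabla\chi_i|^2f^2]$ [12] gives

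$$
\mathcal E(f)\ge\int\Big[c(1+r)^{2\alpha-2}\chi_1^2+u_S\chi_2^2-CR^{-2}\mathbf 1_{R\le r\le2R}\Big]f^2.
$$

For large fixed $R$, the bracket is bounded below by a positive constant on $r\le2R$, and equals $u_S$ beyond.

For $M>1$, put $W_M=(1-1/M)\min\{|\nabla U|^2/4,M\}$. Since $\nu<1$, for all large $t$ we have

$$
\mathcal E(f)\ge\int t^{\nu-1}W_M(x/t^\gamma)\,f^2\,dx. \tag{33}
$$

We now use Davies' exponential weight method [13]. Let $\psi(y,s)$ be the infimum of

$$
M|y_0|+\int_0^s\big(|\dot y|^2/4+W_M\big)ds'
$$

over paths ending at $y$. Since $W_M$ is bounded and Lipschitz, $\psi$ is Lipschitz. Appending a short straight segment to a path shows that $\partial_s\psi+|\nabla\psi|^2\le W_M$ almost everywhere.

Set $\Omega(x,t')=t^\nu\psi(x/t^\gamma,t'/t)$ and $f=e^\Omega G_{t'}(x_0,\cdot)$. Eq. (33) gives

$$
\frac12\frac d{dt'}\|f\|_2^2=\int\big(\partial_{t'}\Omega+|\nabla\Omega|^2\big)f^2-\mathcal E(f)\le0.
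$$

The kernel $G_1$ has a Gaussian upper bound. The derivatives of $\Omega$ are bounded uniformly in $t$, and $\Omega(0,0)=0$. Hence $\|f\|_2$ is bounded at $t'=1$, and therefore at $t'=t-1$. The Cauchy-Schwarz inequality over the last unit of time gives

$$
G_t(x_0,zt^\gamma)\le Ce^{-t^\nu\psi(z,1)}.
$$

Finally, $\psi(z,1)\to\mathcal A(z)$ as $M\to\infty$. To see this, take nearly optimal paths. Their kinetic integrals are bounded, so a subsequence converges uniformly, and the limit starts at the origin. Lower semicontinuity and monotone convergence give $\liminf\psi(z,1)\ge\mathcal A(z)$. The reverse inequality is immediate.

### B. Lower bound on the kernel

Take a path with finite integral in Eq. (31). Replace its first coordinate by its absolute value, which leaves the integral unchanged. Then add $\eta s\,e_1$, where $e_1$ is the first unit vector.

The new path lies in $\mathbb H$ and ends at $\eta e_1$. The shift does not decrease $|y|$, and $|\nabla U|\asymp|y|^{\alpha-1}$. By dominated convergence, its integral $\mathcal A_\eta$ tends to the original one as $\eta\to0$.

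We first connect $\eta t^\gamma e_1$ to $x_0$. Use a chain of balls on the $e_1$ axis, with radius and spacing $r^{1-\alpha}$ at distance $r$. Give each step the duration $r^{2-2\alpha}$. Since $|u_S|\le Cr^{2\alpha-2}$ nearby, the Feynman-Kac weight for moving from any point of one ball into the next is at least a fixed $c>0$.

The chain stops at a fixed large radius, and one further step of unit duration reaches $x_0$. It has $O(\eta^\alpha t^\nu)$ steps and lasts a time $\eta't$, with $\eta'\le C\eta^{2-\alpha}$. Its total weight is at least $e^{-C\eta^\alpha t^\nu}$.

In the remaining time $(1-\eta')t$, restrict the Brownian bridge in the Feynman-Kac formula to a thin tube around the shifted path, speeded up accordingly. In the tube, $u_S\sim|\nabla U|^2/4$ uniformly. A bridge is a continuous linear image of Brownian motion, so the Gaussian large deviation lower bound [10] applies. Joining the two pieces,

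$$
\liminf t^{-\nu}\ln G_t(x_0,zt^\gamma)\ge-\frac{\mathcal A_\eta}{1-C\eta^{2-\alpha}}-C\eta^\alpha.
$$

Letting $\eta\to0$ and optimizing over the path completes the proof of Result 6. ∎

### C. A transition in the odd part

Write $J_{\rm odd}=\mathcal I_{\rm odd}-U$. By Eq. (10), this is the infimum of $A$ over the paths in Eq. (31).

**Result 7.** *Let $d=2$, and let $z$ move along a sharp ridge in $\mathbb H$. Put $\delta=T(z)-1$, and let $r_c=(ag_*)^\gamma$ be the radius of the cusp. Then*

$$
J_{\rm odd}\sim\frac{(4-3\alpha)(\alpha g_*)^3}{4\,r_c^{4-3\alpha}}\,\delta^2\quad(\delta\to0^+),\qquad\qquad J_{\rm odd}\asymp|\delta|^{2/\kappa}\quad(\delta\to0^-). \tag{34}
$$

Since $2/\kappa>2$, the odd rate function is not twice differentiable at the cusp. The fourfold profile of Sec. VII is an example.

*Proof.* For $\delta>0$, we have $J_{\rm odd}\ge J$, and the optimal radial path of Result 2 lasts exactly unit time. Hence $J_{\rm odd}=j_{g_*}(|z|,1)$. The small-$E$ form of Eq. (13) gives the first statement.

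For $\delta<0$, we first construct a path. Follow $\varphi_sz+\epsilon s\,e_\perp$ for $s\le1/2$, where $e_\perp$ is perpendicular to the ridge, and then descend freely. The action is $O(\epsilon^2)$. By Eq. (28), the duration is $T(z)+[c+o(1)]\epsilon^\kappa$, and it is continuous in $\epsilon$. It equals one for some $\epsilon\le C|\delta|^{1/\kappa}$. Thus $J_{\rm odd}\le C|\delta|^{2/\kappa}$.

Conversely, take any admissible path with $A\le1$. It is bounded, by Eq. (18). Let $s'$ be the first time it reaches a side of the wedge or the origin. Until then, $\nabla T_0$ and $\nabla N$ are bounded, because $\alpha<1$ and $p>1$. Integrating their derivatives along the path gives

$$
s'\le T(z)+C\sqrt A,\qquad|N(y_{s'})|\le C\sqrt A.
$$

The second inequality bounds the exit radius. Since $\alpha/p=\kappa\nu<2$,

$$
U_1\equiv U(y_{s'})+A\le CA^{\kappa\nu/2}.
$$

After $s'$, Eq. (18) gives $U(y)\le U_1$, and hence $|\nabla U|^2\ge cU_1^{2-2/\alpha}$. On the other hand, Eq. (10) gives $\int_{s'}^1|\nabla U|^2ds\le4U_1$. Therefore

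$$
1-s'\le CU_1^{1/\nu}\le CA^{\kappa/2}.
$$

Adding the two time bounds, $|\delta|=1-T(z)\le CA^{\kappa/2}$, which is the required lower bound. ∎

The odd density requires a particle that would otherwise arrive early to be delayed. On the line, the noise must act against the force, at a quadratic cost. On a sharp ridge, a small sideways push sends the particle onto a slower route, which is far cheaper. No such saving exists for speeding up, so the two sides of the cusp have different exponents.

## IX. Final remarks

The dynamical phase transition of weakly bound particles persists in every dimension, for every smooth positive angular profile, and for all $0<\alpha<2$. It lies on the surface $T(x)=t$. The second-order transition of Ref. [1] belongs to one universality class, which contains all regular directions when $\alpha<4/3$. For this class, Eqs. (17) and (21) give both the amplitude and the finite-time scaling function.

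The role of parity depends on the geometry. Isotropic potentials reproduce the one-dimensional odd rate function. Sharp ridges create a transition in the odd part, with an exponent set by the curvature of the ridge. The same exponent controls the cusp of the critical curve and the width and shape of the front.

Several questions remain open. Results 1, 2 and 6 need no assumption on the critical points of $g$, but we have analyzed the front in nonregular directions only for sharp ridges in the plane. We have not determined the shape of the bounded front for $\alpha>4/3$, or the pre-exponential factor far outside the critical surface. Inside that surface we have not treated the difference $P-P_{\rm eq}$, in which contributions of opposite sign may compete.

## References

[1] L. Defaveri, E. Barkai and D. A. Kessler, *A tale of three approaches: dynamical phase transitions for weakly bound Brownian particles*, arXiv:2407.16598.

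[2] L. Defaveri, E. Barkai and D. A. Kessler, *Stretched-exponential relaxation in weakly-confined Brownian systems through large deviation theory*, arXiv:2309.13126.

[3] H. Touchette, *The large deviation approach to statistical mechanics*, Phys. Rep. **478**, 1 (2009).

[4] R. Douc, G. Fort and A. Guillin, *Subgeometric rates of convergence of f-ergodic strong Markov processes*, arXiv:math/0605791.

[5] M. Brešar and A. Mijatović, *Subexponential lower bounds for f-ergodic Markov processes*, arXiv:2403.14826.

[6] X. Chen and J. Wang, *Sharp two-sided heat kernel estimates for Schrödinger operators with decaying potentials*, arXiv:2401.09005; *Two-sided heat kernel estimates for Schrödinger operators with unbounded potentials*, arXiv:2301.06744.

[7] S. N. Majumdar and B. Meerson, *Statistics of first-passage Brownian functionals*, arXiv:1911.06668.

[8] S. A. Almada Monter and Y. Bakhtin, *Scaling limit for the diffusion exit problem in the Levinson case*, Stoch. Proc. Appl. **121**, 24 (2011).

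[9] S. A. Almada Monter and Y. Bakhtin, *Normal forms approach to diffusion near hyperbolic equilibria*, Nonlinearity **24**, 1883 (2011).

[10] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 2nd ed. (Springer, 1998), Chaps. 3 and 4.

[11] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chap. V.

[12] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[13] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Am. J. Math. **109**, 319 (1987).
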